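# Classification of formally self-adjoint conformally covariant polydifferential operators, and the ranks of CVIs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case, Lin and Yuan proved that every conformally variational invariant (CVI) of weight $-2k$ has an associated formally self-adjoint conformally covariant polydifferential operator of rank at most $2k$. We classify all such operators, of every rank and in every dimension $n\ge 2k$, by giving a basis of ambient integrals. We deduce the dimension of the space of CVIs admitting an operator of given rank, and determine exactly which ranks of CVIs occur. On the sphere we count the operators by a Molien series. The count disproves an expectation of Case and Cieslak for every $k\ge6$. We also answer their question on self-adjointness.

## 1. Introduction

Fix integers $k\ge2$ and $n\ge2k$, and put $\Delta=\operatorname{div}\nabla$. A *natural operator* of weight $-2j$ and *rank* $r=\ell+1$ is a linear combination of complete contractions of tensors
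$$\nabla^{q_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{q_m}\mathrm{Rm}\otimes\nabla^{p_1}u_1\otimes\dots\otimes\nabla^{p_\ell}u_\ell,\qquad \sum(q_\alpha+2)+\sum p_i=2j. \tag{1}$$
As in [CLY], orientation-dependent invariants are not considered.

We identify an operator $D$ with its form $\int u_0D(u_1,\dots,u_{r-1})\,\mathrm{dvol}$. It is *formally self-adjoint* if this form is symmetric. Let $\mathcal F_r$ be the space of formally self-adjoint operators of rank $r$ and weight $-2k$ on $n$-manifolds whose form is invariant under
$$g\mapsto e^{2\Upsilon}g,\qquad u_i\mapsto e^{-a\Upsilon}u_i,\qquad a=\frac{n-2k}{r}.$$

A *CVI* is a homogeneous natural scalar invariant whose conformal linearization is formally self-adjoint [CLY, Lemma 2.2]. Let $\mathcal V$ be the space of CVIs of weight $-2k$ on $n$-manifolds. An operator $D\in\mathcal F_r$ is *associated* to $L\in\mathcal V$ if
$$D(1,\dots,1)=a^{r-1}L\quad(n>2k),\qquad D(\Upsilon,\dots,\Upsilon)=\tfrac1{(r-1)!}\partial_t^{r-1}\big|_{t=0}e^{nt\Upsilon}L^{e^{2t\Upsilon}g}\quad(n=2k).$$
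Let $\mathcal V_r\subset\mathcal V$ consist of the CVIs with an associated operator of rank $r$. The *rank* of $L$ is the least $r$ with $L\in\mathcal V_r$.

### Previous results

The main theorem of Case, Lin and Yuan [CLY, Theorem 1.6 and Lemma 4.6] is that $\mathcal V_{2k}=\mathcal V$. They also observe that, modulo the renormalized volume coefficient $v_k$, every CVI has rank at most $2k-1$. Case's 2026 survey [C] adds uniqueness of the associated operator and asks for a more usable description of these operators.

The known systematic families are the following.

* In rank 2 there are the GJMS operators [GJMS], which are self-adjoint by [GZ].
* In rank 3 there are the curved Ovsienko–Redou operators [CLY, CLY2]. Case and Yan [CY] proved that these, and some related linear operators, are self-adjoint.
* In rank 4, Case and Cieslak [CC] constructed a family that is self-adjoint in the ambient space. They left open its self-adjointness on the manifold. They also expected the self-adjoint operators of rank 4 on the sphere to form a $k$-dimensional space when $n>2k$.

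Further examples of higher rank appear in [CLY]. Without self-adjointness, completeness theorems for ambient constructions are due to Bailey, Eastwood and Graham [BEG] and to Alexakis [A]. As [CC] points out, it was unclear how to obtain self-adjoint operators that way.

### New results

Let $\mathcal P_\ell^j$ be the span of the contractions (1), two expressions being identified if they agree in all dimensions. Let $\mathcal I$ be the span of the contractions with a factor $\nabla^q\mathrm{Ric}$ or $\nabla^p\Delta u_i$. Put
$$\mathcal W_\ell^j=\mathcal P^j_\ell/\mathcal I,\qquad \mathcal A_\ell^j=\mathcal P_\ell^j/(\mathcal I+\text{divergences}).$$
Thus $\mathcal A_\ell^j$ is the finite-dimensional space of Lagrangians for $\ell$ harmonic functions on a Ricci-flat manifold. It involves neither $n$ nor conformal geometry. Define
$$d(1,k)=\dim\mathcal W_0^k,\qquad d(r,k)=1+\sum_{j=1}^k\dim(\mathcal A_r^j)^{S_r}\quad(r\ge2).$$

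Let $r\ge2$. Then $0\le a\le n/2-k$. We call $a$ *resonant* if $a=n/2-k$, which happens exactly when $r=2$ or $n=2k$. Let
$$\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$$
be the ambient metric [FG]. Extend each function $u$ to $\tilde u=t^{-a}(u+\rho u^{(1)}+\cdots)$ with $\tilde\Delta\tilde u=O(\rho^k)$, or $O(\rho^{k-1})$ in the resonant case. For $I\in\mathcal P_r^j$ with $j\le k$, set
$$B_I(u_0,\dots,u_{r-1})=\int_M\tilde\Delta^{k-j}\big(I^{\tilde g}(\tilde u_0,\dots,\tilde u_{r-1})\big)\Big|_{t=1,\rho=0}\mathrm{dvol}_g .$$
Let $P=\Delta^k+\cdots$ be the GJMS operator, and put $G_i=\int(Pu_i)\prod_{l\ne i}u_l$. Define $B_0=B_{u_0\cdots u_{r-1}}$ in the nonresonant case and $B_0=\sum_iG_i$ in the resonant case.

**Theorem A (classification).** *Let $r\ge2$. For each $1\le j\le k$ choose symmetric expressions $I\in\mathcal P_r^j$ representing a basis of $(\mathcal A_r^j)^{S_r}$. If $r=2$, choose them with a curvature factor in every term, which is possible. Then these forms $B_I$, together with $B_0$, are a basis of $\mathcal F_r$. Moreover, $\dim\mathcal F_r=d(r,k)$ for all $r\ge1$ and all $n\ge2k$.*

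**Theorem B (ranks of CVIs).**

1. *For all $r\ge1$ and $n\ge2k$ we have $\dim\mathcal V_r=d(r,k)$. This number is constant for $r\ge2k$, and*
$$0<d(1,k)<d(2,k)<\dots<d(2k-2,k)=d(2k-1,k)=d(2k,k)-1.$$
2. *If $n>2k$, the ranks of nonzero CVIs of weight $-2k$ are exactly $1,\dots,2k$. If $n=2k$, they are exactly $1,\dots,2k-2$ and $2k$.*
3. *We have $\mathcal V=\mathcal V_{2k-2}\oplus\mathbb Rv_k$. Thus, modulo $v_k$, every CVI has rank at most $2k-2$. This bound is sharp.*
4. *If $n=2k$ and $r\ge2$, an operator in $\mathcal F_r$ is associated to a CVI if and only if it annihilates constants.*

Let $Z_r$ be the $S_r$-module of real symmetric $r\times r$ matrices with zero diagonal and zero row sums.

**Theorem C (the sphere).** *Let $r\ge2$. Every formally self-adjoint polydifferential operator of rank $r$ on $S^n$, acting on densities of weight $-a$ and covariant under the full conformal group, is the restriction of an element of $\mathcal F_r$. The dimension of the space of such operators is the coefficient of $y^k$ in*
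$$\frac1{1-y}\cdot\frac1{r!}\sum_{\gamma\in S_r}\frac1{\det(1-y\gamma|_{Z_r})}.$$
*For $r=4$ it is $\#\{(p,q)\in\mathbb N_0^2:2p+3q\le k\}$. This equals $k$ for $k\le5$ and exceeds $k$ for every $k\ge6$.*

For example, $r=4$ and $k=3$ give dimension 3, matching the invariants $Q_6,I_1,I_2$ of [CLY]. Proposition 4.1 proves the self-adjointness left open in [CC].

**Sources of ideas.** Section 3 overlaps with [BEG, A]. We give a direct proof because we need the exact kernel and the resonant cases. Its symbol calculation is in the spirit of the F-method [KØSS]. The formal waves of Section 2 are the "perturbiners" of [RS]. The residue of Section 4 is an algebraic version of the logarithmic coefficient used in [GZ, CY]. The answer was suggested by the counting of contact interactions in AdS/CFT [HPPS].

## 2. Symbols

An identity in $\mathcal P_\ell^j$ is a polynomial identity in $g^{-1}$ and the jets of $g$ and the $u_i$. It therefore holds in every signature, and also with complex or nilpotent coefficients.

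Let $\mathcal P_{\ge m}$ be the span of the contractions with at least $m$ curvature factors, and let $g_E$ be the Euclidean metric. For $I\in\mathcal P^j_\ell\cap\mathcal P_{\ge m}$, let $\sigma_m(I)$ be the coefficient of $\varepsilon_1\cdots\varepsilon_m$ in
$$I^g(e^{\xi_1\cdot x},\dots,e^{\xi_\ell\cdot x})(0),\qquad g=g_E+\sum_{\alpha=1}^m\varepsilon_\alpha\, z_\alpha\otimes z_\alpha\, e^{\eta_\alpha\cdot x}.$$
Each factor $\nabla^q\mathrm{Rm}$ is replaced by its linearization, a fixed multiple of $\eta^{\otimes q}\otimes(\eta\wedge z)^{\otimes2}$. Hence $\sigma_m(I)$ is a dimension-independent polynomial of degree $j+m\le2j$ in the inner products of the vectors $\xi_i,\eta_\alpha,z_\alpha$. It has total degree $2j$ in the *momenta* $\xi_i,\eta_\alpha$, degree at least 2 in each $\eta_\alpha$, and degree 2 in each $z_\alpha$.

We use the second fundamental theorem of invariant theory [W] in the following form.

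> **(SFT)** The inner products of vectors in $\mathbb R^n$ satisfy no nontrivial polynomial relation of degree at most $n$.

Call $\xi_i^2$, $\eta_\alpha^2$, $\eta_\alpha\cdot z_\alpha$ and $z_\alpha^2$ the *diagonal variables*. Let $\bar\sigma_m(I)$ be the result of setting them to zero. Put $\eta_S=\sum_{\alpha\in S}\eta_\alpha$. By *regular null data* we mean complex vectors for which the diagonal variables vanish, $\eta_S^2\ne0$ for $|S|\ge2$, and $(\xi_i+\eta_S)^2\neq0$ for $S\ne\emptyset$.

**Lemma 2.1.** *Let $I\in\mathcal P^j_\ell\cap\mathcal P_{\ge m}$.*

1. *If $\sigma_m(I)=0$, then $I\in\mathcal P_{\ge m+1}$. Consequently $\mathcal P_\ell^j$ is exactly the space of natural operators of weight $-2j$ with $\ell$ inputs in any dimension $n\ge2j$.*
2. *We have $\bar\sigma_m(I)=0$ if and only if $I\in\mathcal I+\mathcal P_{\ge m+1}$.*
3. *If $I$ is zero in $\mathcal A_\ell^j$, then $\bar\sigma_m(I)$ vanishes on all regular null data whose momenta sum to zero.*
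4. *The map $\Delta:\mathcal W_\ell^j\to\mathcal W_\ell^{j+1}$ is injective if $j\ge1$ or $\ell\ge2$.*

*Proof.* Write $g=g_E+h$ in normal coordinates. At the origin, $I$ is a sum of contractions of Taylor coefficients of $h$ and the $u_i$, of degree at least $m$ in $h$. The part of degree $m$ is obtained from $\sigma_m(I)/m!$ by reading inner products as contractions, $\xi_i^{\otimes p}$ as $\partial^pu_i$, and $\eta^{\otimes q}\otimes z\otimes z$ as $\partial^qh$.

Now $\partial^pu_i$ is the symmetrization of $\nabla^pu_i$. Also $\partial^qh$ is a multiple of a symmetrization of $\nabla^{q-2}\mathrm{Rm}$, plus terms at least quadratic in curvature. These formulas do not depend on the dimension. This proves the first claim of (1). The second follows from (SFT) by induction on $m$.

A monomial containing a diagonal variable gives contractions in which two indices of one factor are contracted together. By the Ricci and Bianchi identities, these lie in $\mathcal I+\mathcal P_{\ge m+1}$. This proves "only if" in (2).

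For the converse, take regular null data and work over $\mathbb C[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)$. Write $\varepsilon_S=\prod_{\alpha\in S}\varepsilon_\alpha$. We construct
$$g=g_E+\sum_{S\ne\emptyset}\varepsilon_Sh_Se^{\eta_S\cdot x},\qquad u_i=\sum_S\varepsilon_Sc_{i,S}\,e^{(\xi_i+\eta_S)\cdot x}$$
with $h_{\{\alpha\}}=z_\alpha\otimes z_\alpha$, $c_{i,\emptyset}=1$, $\mathrm{Ric}(g)=0$ and $\Delta_gu_i=0$.

The linearized Ricci tensor of $he^{\eta\cdot x}$ is
$$\tfrac12\big(-\eta^2h+\eta\otimes h(\eta)+h(\eta)\otimes\eta-(\operatorname{tr}h)\,\eta\otimes\eta\big)e^{\eta\cdot x}.$$
It vanishes for $h_{\{\alpha\}}$. Suppose the equations are solved for all proper subsets of $S$, where $|S|\ge2$. Let $Te^{\eta_S\cdot x}$ be the $\varepsilon_S$-coefficient of $\mathrm{Ric}$ when $h_S=0$. The contracted Bianchi identity gives $T(\eta_S)=\frac12(\operatorname{tr}T)\eta_S$, so $h_S=2T/\eta_S^2$ cancels this coefficient. The $c_{i,S}$ are then found recursively by dividing by $(\xi_i+\eta_S)^2$.

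On this solution, $I(0)=\varepsilon_1\cdots\varepsilon_m\bar\sigma_m(I)$, while every element of $\mathcal I+\mathcal P_{\ge m+1}$ vanishes. In high dimension, regular null data realize a Zariski dense set of values of the nondiagonal variables. This proves (2).

If the momenta sum to zero, the $\varepsilon_1\cdots\varepsilon_m$-coefficient of $\sqrt{\det g}\,V$ is constant in $x$ for each natural vector field $V$. So that coefficient of $\sqrt{\det g}\operatorname{div}V$ vanishes. This proves (3).

For (4), represent a nonzero class by $I\in\mathcal P_{\ge m}$ with $m$ maximal. Then $\bar\sigma_m(I)\ne0$ by (2). We have $\ell+m\ge2$: otherwise $\ell\le1$ and there are no nondiagonal variables, forcing $j=0$. The operator $\Delta$ multiplies $\bar\sigma_m(I)$ by the square of the total momentum. This is a nonzero polynomial in the nondiagonal variables, so $\Delta I\notin\mathcal I$ by (2). ∎

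## 3. All conformally covariant operators

In this section $\ell\ge0$ and $a\in[0,n/2-k]$ are arbitrary. Call $D\in\mathcal P_\ell^k$ *covariant* if, in dimension $n$,
$$D^{e^{2\Upsilon}g}(u_1,\dots,u_\ell)=e^{-(\ell a+2k)\Upsilon}D^g(e^{a\Upsilon}u_1,\dots,e^{a\Upsilon}u_\ell).$$

We use two facts from [FG, Chapters 2–3, in particular Proposition 3.5].

* The Taylor coefficients $g^{(p)}$ of $g_\rho$ for $1\le p<n/2$, and $\operatorname{tr}g^{(n/2)}$ for even $n$, are determined by $g$. They are combinations of contractions of $\mathrm{Ric}$ and its covariant derivatives.
* An ambient metric in the above normal form for $g$ can be put in that form for $e^{2\Upsilon}g$ by a homogeneous diffeomorphism that is the identity on the metric bundle $\{\rho=0\}$.

With primes denoting $\partial_\rho$ and $\kappa=\operatorname{tr}(g_\rho^{-1}g_\rho')$, one has
$$\tilde\Delta(t^{-a}f)=t^{-a-2}\big[-2\rho f''+(n-2a-2-\rho\kappa)f'+\Delta_{g_\rho}f-\tfrac a2\kappa f\big].$$
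The coefficient of $\rho^{p-1}$ is $p(n-2a-2p)u^{(p)}$ plus terms involving lower Taylor coefficients of $f$. Hence $u^{(p)}$ is determined for $p\le k$, except that $u^{(k)}$ is free when $a$ is resonant. By induction, every term of a determined $u^{(p)}$ with $p\ge1$ contains a factor $\nabla^q\mathrm{Ric}$ or $\nabla^q\Delta u$.

For $I\in\mathcal P_\ell^k$ put $D_I=I^{\tilde g}(\tilde u_1,\dots,\tilde u_\ell)|_{t=1,\rho=0}$.

**Lemma 3.1.** *Suppose that $a$ is nonresonant, or $a=0$, or $\ell\le1$, or $I\in\mathcal P_{\ge1}$. Then $D_I$ is independent of all choices, is covariant, and satisfies $D_I\equiv I \pmod{\mathcal I}$.*

*Proof.* First treat the $g^{(p)}$ and $u_i^{(p)}$ as arbitrary tensors. By Weyl's theorem, $D_I$ is a combination of complete contractions of covariant derivatives of these tensors, the $u_i$, and $\mathrm{Rm}$.

Give $\nabla$ degree 1, $\mathrm{Rm}$ degree 2, and $g^{(p)},u_i^{(p)}$ degree $2p$. The substitution $(t,\rho)\mapsto(ct,c^{-2}\rho)$ shows that every term has degree $2k$. So no coefficient with $p>k$ occurs. Those with $p=k$ occur only in terms
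$$c\,(\operatorname{tr}g^{(k)})\prod_lu_l\qquad\text{and}\qquad c_i\,u_i^{(k)}\prod_{l\ne i}u_l .$$
The only possible ambiguity is therefore $u_i^{(k)}$ in the resonant case.

We compute $c_i$ on the flat ambient space, with $\tilde u_i=t^{-a}\rho^k$ and $\tilde u_l=t^{-a}$ for $l\ne i$. If $I\in\mathcal P_{\ge1}$, the result is zero. If $a=0$ or $\ell=1$, it is a multiple of $\tilde\Delta^k(t^{-a}\rho^k)$. This vanishes because $t^{-a}\rho^k$ is harmonic when $a$ is resonant. So $D_I$ is well defined. Covariance follows from the second fact above and homogeneity.

Modulo $\mathcal I$ we may now set $g^{(p)}=0$ and $u_i^{(p)}=0$ for all $p\ge1$. With $s=t\rho$, this gives $\tilde g=2\,dt\,ds+t^2g$ and $\tilde u_i=t^{-a}u_i$. The null field $\partial_s$ is parallel and kills $\tilde u_i$. It therefore annihilates every slot of $\tilde\nabla^q\widetilde{\mathrm{Rm}}$ and $\tilde\nabla^p\tilde u_i$.

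Since $\tilde g^{-1}=2\partial_t\partial_s+t^{-2}g^{-1}$, only components tangent to $M$ contribute to a contraction. The second fundamental form of $M$ takes values in $\mathbb R\partial_s$, so at $t=1$ these components are $\nabla^q\mathrm{Rm}$ and $\nabla^pu_i$. Hence $D_I\equiv I$. ∎

In the resonant case $P=D_{\Delta^ku}$, so $Pu\in\mathcal I$.

**Lemma 3.2.** *Let $D\in\mathcal P_\ell^k\cap\mathcal I$ be covariant. If $a$ is nonresonant, then $D=0$. If $a$ is resonant, then $D$ is a linear combination of the operators $(Pu_i)\prod_{l\ne i}u_l$.*

*Proof.* Suppose $D\ne0$, and take $m$ maximal with $D\in\mathcal P_{\ge m}$. Then $\sigma_m(D)\ne0$ and $\bar\sigma_m(D)=0$, by Lemma 2.1. On $\mathbb R^n$ define the constant-coefficient operator
$$D_m(h_1,\dots,h_m;u_1,\dots,u_\ell)=\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_m}\big|_{0}D^{g_E+\sum\varepsilon_\alpha h_\alpha}(u_1,\dots,u_\ell).$$

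*Step 1: traces.* The operator $D_m$ vanishes if some $h_\alpha=fg_E$. Indeed, since $D\in\mathcal P_{\ge m}$, we may compute it using the family $e^{\varepsilon_\alpha f}(g_E+\sum_{\beta\ne\alpha}\varepsilon_\beta h_\beta)$. Covariance removes the conformal factor. This leaves only $m-1$ derivatives to fall on at least $m$ curvature factors.

Thus $D_m$ is determined by its values on trace-free tensors. Let $F$ be $\sigma_m(D)$ with all $z_\alpha^2$ set to zero. By (SFT), $F\neq0$.

*Step 2: special conformal transformations.* The field $Y=2(b\cdot x)x-|x|^2b$ vanishes at the origin and satisfies $\mathcal L_Yg_E=4(b\cdot x)g_E$. Let it act by
$$u\mapsto Yu+2a(b\cdot x)u,\qquad h\mapsto\mathcal L_Yh-4(b\cdot x)h.$$
By naturality and covariance, applying this action to each argument of $D_m$ in turn and summing gives zero at the origin.

On symbols this reads $\sum K\sigma_m(D)=0$, with one operator $K$ for each argument. For a metric argument with vectors $(\eta,z)$,
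$$K=2(\eta\cdot\partial_\eta+w)(b\cdot\partial_\eta)-(b\cdot\eta)\,\partial_\eta\cdot\partial_\eta+2(z\cdot\partial_\eta)(b\cdot\partial_z)-2(b\cdot z)\,\partial_\eta\cdot\partial_z,$$
with $w=0$. For a function argument, put $\eta=\xi_i$ and $w=a$, and omit the last two terms.

This identity has degree $k+m\le n$ in the inner products, including those with $b$. By (SFT), it holds with the inner products treated as independent variables. Each $K$ preserves the ideal generated by the $z_\alpha^2$, and we work modulo that ideal.

*Step 3: the lowest-order part of $K$.* For each argument put $\tau=\eta^2$, and for metric arguments put $\nu=\eta\cdot z$. The *order* of a monomial is its total degree in all the variables $\tau,\nu$.

Fix one argument and a monomial $N=\tau^p\nu^qH$, where $H$ is free of this argument's $\tau$ and $\nu$. Let $e$ be the degree of $H$ in $\eta$. For a metric argument $H$ has degree $2-q$ in $z$, and for a function argument $q=0$. Modulo terms of order at least that of $N$, the four terms of $KN$ are
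$$\begin{aligned}
&2(2p+q+e-1+w)\big[2p(b\cdot\eta)N/\tau+q(b\cdot z)N/\nu\big],\\
&-(b\cdot\eta)\big[2p(n+2p+2q+2e-2)N/\tau+2q\,\tau^p\nu^{q-1}(z\cdot\partial_\eta)H\big],\\
&2q(b\cdot z)N/\nu+4pq(b\cdot\eta)N/\tau+2q(b\cdot\eta)\tau^p\nu^{q-1}(z\cdot\partial_\eta)H,\\
&-2(b\cdot z)\big[q(n+2p+e+1)N/\nu+2p\,\tau^{p-1}\nu^q(\eta\cdot\partial_z)H\big].
\end{aligned}$$
Their sum is
$$2p(2p+2q+2w-n)(b\cdot\eta)\frac N\tau+(b\cdot z)\Big[2q(q+w-n-1)\frac N\nu-4p\,\tau^{p-1}\nu^q(\eta\cdot\partial_z)H\Big]. \tag{2}$$

*Step 4: conclusion.* Let $F_0\ne0$ be the part of $F$ of lowest order. This order is positive, since $\bar\sigma_m(D)=0$. The variables $b\cdot\xi_i$, $b\cdot\eta_\alpha$ and $b\cdot z_\alpha$ are independent. Hence, when (2) is applied to $F_0$, the coefficient of each of them vanishes separately.

For a metric argument write $F_0=\sum\tau^p\nu^qH_{p,q}$, where $q\le2$. We obtain
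$$p(2p-n)H_{p,0}=0,\qquad (q+1)(q-n)H_{p,q+1}=2(p+1)(\eta\cdot\partial_z)H_{p+1,q}.$$
If $H_{p,0}\ne0$ with $p\ge1$, then $p=n/2=k$, so $\tau^k$ uses all the momenta. Each metric argument carries at least two momenta, so $m=1$. But then $z$ has nothing to pair with, which is impossible. Thus $H_{p,0}=0$ for $p\ge1$. The second equation now gives $H_{p,1}=H_{p,2}=0$ for all $p\geq0$. So $F_0$ is free of the variables $\tau,\nu$ of all metric arguments.

For a function argument, (2) shows that a positive power $\tau^p$ can occur only when $p=n/2-a$. Since $p\le k\le n/2-a$, we conclude that $a$ is resonant, $m=0$, and $\sigma_0(D)=\sum c_i(\xi_i^2)^k$.

The operator $D-\sum c_i(Pu_i)\prod_{l\ne i}u_l$ is then covariant and lies in $\mathcal I\cap\mathcal P_{\ge1}$. By what we have just proved, it is zero. ∎

For $\ell=0$, the two lemmas give $\mathcal F_1\cong\mathcal W_0^k$.

## 4. Integration by parts in the ambient space

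Let $X=t\partial_t$, $\psi=\rho t^2$ and $v=(\det g_\rho/\det g)^{1/2}$. Then $\tilde\nabla\psi=X$ and $\tilde\nabla X=\mathrm{Id}$. The ambient volume element is $t^{n+1}v\,dt\,d\rho\,\mathrm{dvol}_g$.

Suppose $f(x,\rho)$ has compact support in $x$ and a pole of finite order at $\rho=0$. Define
$$\operatorname{Res}(t^{-n-2}f)=\int_M\big(\text{coefficient of }\rho^{-1}\text{ in }fv\big)\,\mathrm{dvol}_g.$$
Consider a vector field $V=t^{-n-2}(\alpha X+\beta\partial_\rho+\gamma)$, with $\gamma$ tangent to $M$ and $\alpha,\beta,\gamma$ independent of $t$. Then $t^{n+2}v\operatorname{div}V=\partial_\rho(\beta v)+\operatorname{div}_g(v\gamma)$. Hence
$$\operatorname{Res}(\operatorname{div}V)=0. \tag{3}$$

For smooth $F$ homogeneous of degree $2\mu-n$, with $\mu\in\mathbb N_0$, put $R_\mu(F)=\operatorname{Res}(\psi^{-\mu-1}F)$. In particular $R_0(F)=\int_MF|_{t=1,\rho=0}$. Applying (3) to $\psi^{-\mu-1}V$, for $V$ of the appropriate homogeneity, gives
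$$R_\mu(\operatorname{div}V)=(\mu+1)R_{\mu+1}(\langle X,V\rangle). \tag{4}$$
Taking $V$ to be a gradient and iterating yields
$$R_0(\tilde\Delta^\mu F)=\Big(\prod_{i=1}^\mu i(2i-n)\Big)R_\mu(F). \tag{5}$$

Identity (3) already answers the question of [CC].

**Proposition 4.1.** *Let $a=(n-2k)/r$, and let $\tilde D$ be a formally self-adjoint natural ambient operator of rank $r$ and weight $-2k$. Suppose that $\tilde D(\psi f,f_2,\dots)=\psi\tilde D(f,f_2,\dots)$ whenever $f$ has degree $-a-2$ and the $f_i$ have degree $-a$. Then the induced operator on $M$ is formally self-adjoint.*

The hypothesis holds for the operators of [CC, Theorem 1.2], whose recurrence relations express the vanishing of these commutators.

*Proof.* Let $f_0,\dots,f_{r-1}$ be smooth of degree $-a$. The commutation relation is local, so $\tilde D(\psi^{-1}f_0,f_2,\dots)=\psi^{-1}\tilde D(f_0,f_2,\dots)$ where $\rho\ne0$. By ambient self-adjointness,
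$$\psi^{-1}f_0\,\tilde D(f_1,f_2,\dots)-f_1\tilde D(\psi^{-1}f_0,f_2,\dots)$$
is the divergence of a natural vector field in $\psi^{-1}f_0,f_1,\dots$. It has degree $-n-2$. So (3) gives $R_0(f_0\tilde D(f_1,f_2,\dots))=R_0(f_1\tilde D(f_0,f_2,\dots))$. Since $\tilde D$ is symmetric, this proves the claim. ∎

## 5. Proofs of Theorems A and C

Let $r\ge2$ and $a=(n-2k)/r$. Call an expression in $u_0,\dots,u_{r-1}$ *admissible* if $r\ge3$, or if $r=2$ and every term has a curvature factor.

Let $\mathcal C$ be the $S_r$-module of all conformally invariant natural forms $\int u_0D(u_1,\dots,u_{r-1})$ with $D$ of weight $-2k$. Then $\mathcal F_r=\mathcal C^{S_r}$. For admissible $I\in\mathcal P_r^j$, Lemma 3.1 gives $B_I=\int D_{\Delta^{k-j}I}\in\mathcal C$. The map $I\mapsto B_I$ is $S_r$-equivariant by its definition.

Write $\mathcal W^j=\mathcal W_{r-1}^j$, and let $\pi:\mathcal C\to\mathcal W^k$ send a form to the class of $D$. By Lemma 3.1, $\pi$ is onto. By Lemma 3.2, its kernel is zero in the nonresonant case, and is spanned by $G_1,\dots,G_{r-1}$ in the resonant case. Define
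$$\mathcal C^j=\pi^{-1}(\Delta^{k-j}\mathcal W^j),\qquad \mathcal C^0\subset\mathcal C^1\subset\dots\subset\mathcal C^k=\mathcal C.$$

Put $\mathcal G=0$ in the nonresonant case and $\mathcal G=\operatorname{span}(G_0,\dots,G_{r-1})$ in the resonant case. In the latter case, $G_0=\int u_0P(u_1\cdots u_{r-1})$ by self-adjointness of $P$. Since $P$ is induced by $\tilde\Delta^k$ on any homogeneous extension [GJMS], we have $\pi(G_0)=\Delta^k[u_1\cdots u_{r-1}]$. So $\mathcal C^0=\mathcal G$ in the resonant case.

We need three facts about admissible expressions.

**(a)** *If $E\in\mathcal I$, then $B_E\in\mathcal G$.*

Indeed, $D_{\Delta^{k-j}E}$ is covariant and lies in $\mathcal I$, so Lemma 3.2 applies.

**(b)** *Let $V$ be a natural vector field with $\operatorname{div}V\in\mathcal P_r^j$, where $1\le j\le k$. There is an admissible $\iota V\in\mathcal P_r^{j-1}$ whose ambient value is $\langle X,V^{\tilde g}\rangle$. If $j=1$ and $n=2k$, then $B_{\operatorname{div}V}=0$. Otherwise*
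$$B_{\operatorname{div}V}=\frac{B_{\iota V}}{2(k-j+1)-n}.$$

To obtain $\iota V$, use $\tilde\nabla X=\mathrm{Id}$, $\widetilde{\mathrm{Rm}}(X,\cdot,\cdot,\cdot)=0$ and homogeneity. By induction, inserting $X$ into any slot of $\tilde\nabla^p\tilde u_i$ or $\tilde\nabla^q\widetilde{\mathrm{Rm}}$ gives a combination of index permutations of the same tensor with one derivative fewer.

The formula follows from (4) and (5) with $\mu=k-j$. In the exceptional case $a=0$, and $V$ is a combination of the fields $(\prod_{l\ne i}u_l)\nabla u_i$. Then $\langle X,V^{\tilde g}\rangle=0$, and (4) and (5) give $B_{\operatorname{div}V}=0$.

**(c)** *Let $F\in\mathcal P_{r-1}^j$ with $u_0F$ admissible, and suppose $j\ge1$ or $a$ is nonresonant. There is a constant $c_j\ne0$, independent of $F$, such that*
$$B_{u_0F}\equiv c_j\int u_0D_{\Delta^{k-j}F}\pmod{\mathcal G}.$$

For $j=k$ this is the definition. For $j<k$, take $V=u_0\nabla F-F\nabla u_0$. The ambient value of $F$ has degree $2(k-j)-n+a$, so $\iota V=(2(k-j)-n+2a)u_0F$. By (a) and (b),
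$$B_{u_0\Delta F}\equiv\frac{2(k-j)-n+2a}{2(k-j)-n}\,B_{u_0F}\pmod{\mathcal G}.$$
Under our hypothesis both numerator and denominator are negative. Descending induction on $j$ proves (c).

**Proposition 5.1.** *Each $\mathcal C^j$ is $S_r$-invariant, and $(\mathcal C^0)^{S_r}=\mathbb RB_0\neq0$. For $1\le j\le k$, the assignment $I\mapsto B_I$ on admissible representatives induces an $S_r$-isomorphism $\mathcal A_r^j\cong\mathcal C^j/\mathcal C^{j-1}$.*

*Proof.* In the nonresonant case, $\mathcal C^0$ is one-dimensional by Lemma 2.1(4), and (c) shows that $B_0$ spans it. In the resonant case $S_r$ permutes the $G_i$, so $B_0$ spans the invariants. It is nonzero: for $r=2$ it equals $2G_1$, and for $r\ge3$ we have $\pi(B_0)\ne0$ by Lemma 2.1(4).

Now let $j\ge1$. Integrating all derivatives off $u_0$ writes each $I\in\mathcal P_r^j$ as
$$I=u_0F+\operatorname{div}V,$$
with $F\in\mathcal P_{r-1}^j$ unique. If $I$ is a divergence, then $F=0$. If $I\in\mathcal I$, then $F\in\mathcal I+\Delta\mathcal P_{r-1}^{j-1}$; the second summand comes from terms containing $\nabla^p\Delta u_0$. Conversely, $u_0\Delta F'$ equals $F'\Delta u_0$ modulo a divergence. Hence $I\mapsto F$ gives the first of the isomorphisms
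$$\mathcal A_r^j\cong\mathcal W^j/\Delta\mathcal W^{j-1}\cong\mathcal C^j/\mathcal C^{j-1}. \tag{6}$$
The second is induced by $\Delta^{k-j}$ and $\pi$, using Lemma 2.1(4).

If $r=2$, then $F$ is a multiple of $\Delta^ju_1\in\mathcal I$ plus curvature terms. So every class has an admissible representative. If $I$ is admissible, so are $u_0F$ and $V$.

We show by induction on $j$ that, for admissible $I$, we have $B_{\operatorname{div}V}\in\mathcal C^{j-1}$ and $B_I\in\mathcal C^j$. The second claim follows from the first and (c). For $j\ge2$, the first follows from (b) and the inductive hypothesis. For $j=1$ there are three cases.

* If $a$ is nonresonant, then $B_{\iota V}\in\mathbb RB_0=\mathcal C^0$.
* If $n=2k$, then $B_{\operatorname{div}V}=0$ by (b).
* If $r=2$, then $V=0$, since its weight leaves no room for a curvature factor.

By (c), the class of $B_I$ in $\mathcal C^j/\mathcal C^{j-1}$ is therefore $c_j$ times the image of $I$ under (6). In particular, $\mathcal C^j$ is spanned by $\mathcal C^{j-1}$ and these $B_I$. Equivariance of $I\mapsto B_I$ completes the proof. ∎

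**Proof of Theorem A.** Taking $S_r$-invariants is exact, so Proposition 5.1 gives the stated basis. The case $r=1$ was settled at the end of Section 3. ∎

**Proof of Theorem C.** Transfer a covariant operator $T$ from $S^n$ to $\mathbb R^n$ by stereographic projection. Invariance under translations, $O(n)$ and dilations shows that its symbol is a homogeneous polynomial of degree $k$ in the $\xi_i\cdot\xi_l$. Choose $I\in\mathcal P_{r-1}^k$ with this symbol.

The operator $T-D_I$ has $\bar\sigma_0=0$. The case $m=0$ of the proof of Lemma 3.2 uses only covariance under conformal maps of $\mathbb R^n$. So the form of $T-D_I$ lies in the restriction of $\mathcal G$. Hence $T$ extends to an element of $\mathcal C$. If $T$ is formally self-adjoint, averaging over $S_r$ gives an extension in $\mathcal F_r$.

On $\mathbb R^n$ the ambient metric is flat, so the proof of Proposition 5.1 applies with all curvature terms discarded. The space $\mathcal W^j$ becomes the polynomials of degree $j$ in the $\xi_i\cdot\xi_l$ with $1\le i<l\le r-1$. The map $\Delta$ becomes multiplication by twice their sum, which is injective in the required range.

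Put $s_{il}=\xi_i\cdot\xi_l$ for $0\le i,l\le r-1$. The symbols of divergences form the ideal generated by the row sums $\sum_ls_{il}$. So $\mathcal A_r^j$ becomes the space of homogeneous polynomials of degree $j$ on $Z_r$. The required dimension is therefore that of the invariant polynomials of degree at most $k$ on $Z_r$. Molien's formula gives the stated series.

Finally, $Z_4$ is the plane $s_{01}+s_{02}+s_{03}=0$, on which $S_4$ acts through all permutations of these three coordinates. Its ring of invariants is freely generated in degrees 2 and 3. The count is $2,3,4,5,7$ for $k=2,\dots,6$, and each further degree adds at least one. ∎

## 6. Proof of Theorem B

### The differences $d(r,k)-d(r-1,k)$

Since $d(r,k)$ does not depend on $n$, we may compute in dimension $n=2k$. Then $a=0$ for every $r$, and we may take $\tilde1=1$. For $r\ge2$ let $\mathcal N_r\subset\mathcal F_r$ consist of the operators that annihilate constants. Put $\mathcal N_1=\mathcal F_1$ and $d(0,k)=0$.

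**Lemma 6.1.** *We have $\dim\mathcal N_r=d(r,k)-d(r-1,k)$.*

*Proof.* It suffices to show that inserting the constant 1 maps $\mathcal F_r$ onto $\mathcal F_{r-1}$. For $r=2$, an invariant $L\in\mathcal F_1$ is the image of $\int Lu_0u_1$.

Let $r\ge3$. Since $P1=0$, the form $B_0$ maps to $B_0$. For symmetric $I\in\mathcal P_{r-1}^j$, write $I(u,\dots,u)=\sum_pu^{r-1-p}I_p$, where $I_p$ contains $p$ copies of $u$, all differentiated. Let $I'$ be the polarization of $\sum_p\frac r{r-p}u^{r-p}I_p$. Then $I'(\cdot,\dots,\cdot,1)=I$, so $B_{I'}$ maps to $B_I$. Now apply Theorem A. ∎

**Lemma 6.2.** *We have $\mathcal N_r\ne0$ exactly when $1\le r\le2k$ and $r\ne2k-1$. Moreover, $\dim\mathcal N_{2k}=1$.*

*Proof. Vanishing.* Let $D\in\mathcal N_r$ with $r\ge3$. We may write $D$ with every function differentiated. By symmetry, $\int D=0$ for compactly supported $u_1$. Integrating by parts off $u_1$ therefore gives
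$$D=\operatorname{div}(u_1A_0+A_1),$$
where $A_0$ and $A_1$ contain only differentiated functions and $A_0$ does not involve $u_1$. Setting $u_1=1$ gives $\operatorname{div}A_0=0$. Thus
$$\int uD(u,\dots,u)=-\int\langle\nabla u,A_1\rangle,$$
and all $r$ copies of $u$ on the right are differentiated.

Counting derivatives shows that $D=0$ if $r>2k$. If $r=2k$, the form is a multiple of $\int|\nabla u|^{2k}$.

If $r=2k-1$, the integrand is a combination of $|\nabla u|^{2k-2}\Delta u$ and $|\nabla u|^{2k-4}\nabla^2u(\nabla u,\nabla u)$. Subtracting a multiple of $\operatorname{div}(|\nabla u|^{2k-2}\nabla u)$ reduces the form to $c\int|\nabla u|^{2k-2}\Delta u$. Under $g\mapsto e^{2u}g$ this changes by $c(n-2)\int|\nabla u|^{2k}$. Hence $c=0$.

*Nonvanishing.* For $r=1$, take a product of weight $-2k$ of the invariants $\operatorname{tr}W^2$ and $\operatorname{tr}W^3$, where the Weyl tensor $W$ acts on two-forms. For $r=2$, take $P$.

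For the remaining $r$ we give a symmetric $I\in\mathcal P_r^j$, with $j\le k$, that is nonzero in $\mathcal A_r^j$ and has every function differentiated. Then $B_I\in\mathcal N_r$, and $B_I\ne0$ by Proposition 5.1. We specify $I$ on the diagonal and apply Lemma 2.1(3). Every $s\in Z_r$ is the Gram matrix of complex null vectors with sum zero.

* **Even $r$, $4\le r\le2k$.** Take $I=|\nabla u|^r$. Its symbol is a positive multiple of the sum, over perfect matchings, of $\prod s_{il}$. Split the indices into two halves. Choose nonzero numbers $x_i$ with sum zero on each half. Put $s_{il}=x_ix_l$ for indices in different halves, and $s_{il}=0$ otherwise. Then $s\in Z_r$, and the sum is $(r/2)!\prod x_i\ne0$.

* **Odd $r$, $5\le r\le2k-3$.** Take $I=|\nabla u|^{r-3}\operatorname{tr}\big((\nabla^2u)^3\big)$, of weight $-(r+3)$. Its symbol is a positive multiple of the sum of $\prod s_{il}$ over all choices of a triangle and a perfect matching of the other indices. Take a triangle and a cycle of length $r-2$ sharing exactly one vertex. Label the edges alternately $+1,-1$ along the closed walk through both, and set all other entries to zero. This defines $s\in Z_r$. For $r\ge7$ exactly one term of the sum is nonzero. For $r=5$ exactly two are nonzero, and both equal $-1$.

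* **$r=3$ and $k\ge3$.** Take $I=R^{abcd}\nabla_au\,\nabla_cu\,\nabla_b\nabla_du$. With $\Phi=\eta\wedge z$, its symbol $\sigma_1(I)$ is a nonzero multiple of $\sum\Phi(\xi_i,\xi_l)\Phi(\xi_{i'},\xi_l)$, summed over permutations $(i,i',l)$ of $(1,2,3)$. Choose null vectors with
$$\xi_1\cdot\xi_2=\xi_1\cdot\xi_3=1,\qquad\xi_2\cdot\xi_3=-2,\qquad(z\cdot\xi_i)_{i=1}^3=(0,1,-1),$$
and put $\eta=-\sum\xi_i$. Then $\eta^2=\eta\cdot z=0$ and $(\eta\cdot\xi_i)=(-2,1,1)$, so these are regular null data. We find $\Phi(\xi_1,\xi_2)=\Phi(\xi_2,\xi_3)=\Phi(\xi_3,\xi_1)=-2$. Every term of the sum is $-4$. ∎

Lemmas 6.1 and 6.2 prove the assertions about $d(r,k)$ in part (1).

### The case $n>2k$

Let $D\in\mathcal F_r$. By covariance and symmetry, the conformal gradient of $g\mapsto\int D^g(1,\dots,1)$ is $(n-2k)D(1,\dots,1)$. So $D(1,\dots,1)$ is a CVI. By covariance it determines $D(u,\dots,u)$ for all positive $u$, and hence determines $D$. Thus $\mathcal V_r\cong\mathcal F_r$, which proves (1).

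On the half-space $\{x>0\}\subset\mathbb R^n$, where $x$ is a coordinate function, consider $g_\lambda=x^{2\lambda}g_E$. Suppose $L\in\mathcal V_r$ with $r<2k$, and take $\lambda=r/(n-2k)$. Then $L^{g_\lambda}$ is proportional to $D^{g_E}(x,\dots,x)$. This vanishes, because $2k$ derivatives fall on fewer than $2k$ linear functions. So
$$L\in\mathcal V_r,\ r<2k\quad\Longrightarrow\quad L^{g_\lambda}=0\ \text{ for }\lambda=\frac r{n-2k}. \tag{7}$$

Branson's curvature $Q_{2k}$ is a multiple of $P1$. It lies in $\mathcal V_{2k-2}$, by polarizing $\int u^{k-1}P(u^{k-1})$. For $\lambda=r/(n-2k)$, its value on $g_\lambda$ is a nonvanishing multiple of $\Delta^kx^{r/2}$. This is nonzero for odd $r$. Hence $Q_{2k}\notin\mathcal V_{2k-1}$. So $\mathcal V_{2k-1}$ and $\mathcal V_{2k-2}$ are distinct spaces of equal dimension.

Together with (1), this shows that $\mathcal V_r\not\subset\mathcal V_s$ whenever $s<r\le2k$. A real vector space is not a finite union of proper subspaces. Therefore every rank $1,\dots,2k$ occurs, which proves (2).

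### The case $n=2k$

Let $L_p$ be the polarization of $\partial_t^p|_{t=0}\,e^{nt\Upsilon}L^{e^{2t\Upsilon}g}$. We use the following facts from [CLY, Lemma 4.2 and Propositions 4.3 and 4.5].

* Each $L_p$ is formally self-adjoint, and annihilates constants if $p\ge1$.
* We have $L\in\mathcal V_r$ if and only if $L_r=0$. The associated operator is then $L_{r-1}/(r-1)!$.

So the spaces $\mathcal V_r$ increase with $r$. With $\mathcal V_0=0$, the map $L\mapsto L_{r-1}$ gives injections
$$\mathcal V_r/\mathcal V_{r-1}\hookrightarrow\mathcal N_r. \tag{8}$$

We show that these are onto. In any dimension $N\ge2k$, Lemma 2.1(1) identifies the CVIs of weight $-2k$ with the kernel of a linear map $\mathcal P_0^k\to\mathcal P_1^k$. This map sends an invariant to its conformal linearization minus the adjoint of that linearization. By the conformal transformation laws of $\nabla$ and $\mathrm{Rm}$, its matrix in fixed bases is polynomial in $N$.

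For every integer $N>2k$, the kernel has dimension $d(2k,k)$, by the previous case and $\mathcal V=\mathcal V_{2k}$. The nullity of a polynomial matrix at any parameter is at least its generic nullity. Hence, in dimension $2k$,
$$d(2k,k)\le\dim\mathcal V=\sum_{r=1}^{2k}\dim(\mathcal V_r/\mathcal V_{r-1})\le\sum_{r=1}^{2k}\dim\mathcal N_r=d(2k,k).$$
Since also $\mathcal N_r=0$ for $r>2k$, every map (8) is an isomorphism. This proves (4). Lemma 6.1 now gives (1), and Lemma 6.2 gives (2).

### Proof of part (3)

The coefficient $v_k$ is a CVI. On conformally flat metrics it is the $k$-th elementary symmetric function of the Schouten tensor [CLY, §5.3]. The Schouten tensor of $g_\lambda$ is $x^{-2}\big((\lambda+\lambda^2)dx^2-\frac12\lambda^2g_E\big)$. Therefore
$$x^{2k\lambda+2k}\,v_k^{g_\lambda}=\binom{n-1}{k-1}\Big(-\frac{\lambda^2}2\Big)^{k-1}\lambda\Big(1-\frac{(n-2k)\lambda}{2k}\Big).$$

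If $n>2k$, then (7) gives $v_k\notin\mathcal V_{2k-2}$. If $n=2k$, the right side has degree $2k-1$ in $\lambda$. Then $(v_k)_{2k-1}\ne0$, and again $v_k\notin\mathcal V_{2k-2}$.

By (1), $\mathcal V_{2k-2}$ has codimension one in $\mathcal V$, so $\mathcal V=\mathcal V_{2k-2}\oplus\mathbb Rv_k$. For $r<2k-2$ the space $\mathcal V_r$ has codimension at least two. The finitely many proper subspaces $\mathcal V_r+\mathbb Rv_k$ with $r<2k-2$ therefore do not cover $\mathcal V$. So the bound $2k-2$ is sharp. ∎
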